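\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pit}{\widetilde\pi}
\newcommand{\htil}{\widetilde h}
\newcommand{\vtil}{\widetilde v}

\begin{document}

\title[An adaptive $O(1/n)$-optimal policy]
{An Adaptive $\boldsymbol{O(1/n)}$-Optimal Policy for \\ Selecting a Monotone Subsequence Online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decision maker inspects $n$ independent draws from a continuous distribution
and picks an increasing subsequence online.
We give an adaptive policy, described by a single function of one variable that does not depend on $n$,
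whose expected number of selections is within $O(1/n)$ of optimal.
The best earlier guarantee for a policy of this form was $O(1)$,
and we show that the rate $1/n$ is sharp for such policies.
We also expand the optimal value with an error of $O(1/n)$ in place of the known $O(1)$.
\end{abstract}


\maketitle

\section{Introduction}

Independent random variables $X_1, X_2, \ldots, X_n$ with a continuous distribution $F$
are shown one at a time to a decision maker, who must keep or discard each of them on the spot.
The values that are kept must increase.
A \emph{feasible policy} is thus a sequence of stopping times $\tau_1 < \tau_2 < \cdots$
such that $X_{\tau_1} \leq X_{\tau_2} \leq \cdots \leq X_{\tau_j}$ whenever $\tau_j \leq n$.
We write $L_n(\pi)$ for the number of values kept by policy $\pi$,
and $\pi^*_n$ for the policy that maximizes $\E[L_n(\pi)]$.
Passing from $X_i$ to $F(X_i)$ almost surely preserves the order of the sample,
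so we take the observations to be uniform on $[0,1]$.

The problem is due to \citet{SamSte}, who proved that $\E[L_n(\pi^*_n)] \sim (2n)^{1/2}$.
The quantity $(2n)^{1/2}$ is also an upper bound for every $n$ \citep{BruRob,Gne99}.
Policy $\pi^*_n$ is given by $n$ different threshold functions, each defined implicitly by dynamic programming,
and much of the later work asks how little one can lose with a simpler rule.
A non-adaptive rule loses $O(n^{1/4})$ \citep{RheTal}.
\citet{AWX} introduced an adaptive policy $\widehat\pi_n$ for which
\begin{equation}\label{eq:AWX}
(2n)^{1/2} - 2\{\log n + 1\} \leq \E[L_n(\widehat\pi_n)] \leq \E[L_n(\pi^*_n)] \leq (2n)^{1/2},
\end{equation}
and they conjectured that its optimality gap is bounded.

More is known when the observations arrive at the epochs of a unit-rate Poisson process on $[0,t]$.
The optimal value $u(t)$ of that problem solves
\begin{equation}\label{eq:poisson}
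u'(t) = \int_0^1 \{1 + u(tx) - u(t)\}_+ \, dx, \qquad u(0) = 0.
\end{equation}
\citet{BruDel} showed that $u(t) = (2t)^{1/2} - O(\log t)$, an estimate that \citet{ANS} carried over to samples of fixed size.
\citet{GS-Bernoulli} then proved that there is a constant $c^*$ such that
\begin{equation}\label{eq:GS}
u(t) = (2t)^{1/2} - \frac{\log t}{12} + c^* + \frac{1}{72\,(2t)^{1/2}} + O(t^{-1}) \qquad \text{as } t \to \infty.
\end{equation}
For samples of fixed size, \citet{Sek20,Sek21} obtained
\begin{equation}\label{eq:Sek}
\E[L_n(\pi^*_n)] = (2n)^{1/2} - \frac{\log n}{12} + O(1)
\end{equation}
and settled the conjecture of \citet{AWX} with a simple policy that is $O(1)$ optimal.
More recently, \citet{AKX} showed, for a broad class of knapsack problems,
that the analogues of $\widehat\pi_n$ and $\pi^*_n$ obey the same central limit theorem.
As far as we know, $O(1)$ is still the best estimate both for the gap of a simple policy and for the remainder in \eqref{eq:Sek}.

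Here we reduce both to $O(1/n)$.
Call a continuous function $\lambda$ on $[0,\infty)$ a \emph{profile} if $0 \leq \lambda(t) \leq t$ and $\lambda(t) = (2t)^{1/2} + O(1)$.
A profile and a number $\theta \in [0,1]$ determine a \emph{profile policy} $\pi_n^{\lambda,\theta}$ as follows.
Let $s$ be the last selected value, with $s = 0$ at the start, and let $z = 1-s$.
If $k \geq 1$ observations will follow the current one, then the current one is selected exactly when it lies in
\begin{equation}\label{eq:profile-policy}
\Big[\, s, \; s + \frac{\lambda((k+\theta) z)}{k+\theta} \,\Big].
\end{equation}
The final observation is selected whenever it is at least $s$.
These are discrete versions of the self-similar strategies of \citet{GS-SPA}.
Policy $\widehat\pi_n$ is the case $\theta = 1$ and $\lambda(t) = \min\{t, (2t)^{1/2}\}$.
Our policy is $\pit_n = \pi_n^{\ell,0}$, where
\begin{equation}\label{eq:ell}
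\ell(t) = \max\{ y \in [0,t] : u(t) - u(t-y) \leq 1 \}
\end{equation}
is the optimal acceptance width of the Poisson problem. Lemma \ref{lm:shape} confirms that $\ell$ is a profile.

\begin{theorem}[$O(1/n)$-Optimal Policy]\label{th:main}
There is a constant $C < \infty$ such that for all $n \geq 1$
\begin{equation}\label{eq:main-gap}
0 \leq \E[L_n(\pi^*_n)] - \E[L_n(\pit_n)] \leq \frac{C}{n}.
\end{equation}
With $c^*$ as in \eqref{eq:GS} and with a further constant $b$, each of the two expectations equals
\begin{equation}\label{eq:main-expansion}
(2n)^{1/2} - \frac{\log n}{12} + c^* + \frac{\log n + b}{8\,(2n)^{1/2}} - \frac{\log n}{96\, n} + O(n^{-1})
\qquad \text{as } n \to \infty.
\end{equation}
Moreover, for all $n \geq 1$ one has the explicit bounds
\begin{equation}\label{eq:main-explicit}
(2n)^{1/2} - \frac{\log n}{12} - 1 \leq u(n) \leq \E[L_n(\pit_n)] \leq \E[L_n(\pi^*_n)] \leq u\big(n + 1 + \tfrac12 \log n\big).
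\end{equation}
\end{theorem}

We have no elementary formula for $\ell$; one finds it by solving \eqref{eq:poisson} once, for all $n$ together.
The next theorem shows that no other profile gives a vanishing gap, and that the rate in \eqref{eq:main-gap} is exact.

\begin{theorem}[Sharpness]\label{th:sharp}
Fix a profile $\lambda$ and $\theta \in [0,1]$, and let $\Gamma_n = \E[L_n(\pi^*_n)] - \E[L_n(\pi_n^{\lambda,\theta})]$.
Then $\liminf_{n} n\Gamma_n > 0$.
If $\lambda$ is not identically equal to $\ell$, then $\liminf_n \Gamma_n > 0$.
In particular, the gap of $\pit_n$ has exact order $1/n$, while the gap of $\widehat\pi_n$ does not tend to zero.
\end{theorem}

Section \ref{se:policy} states a version of Theorem \ref{th:main} for an arbitrary initial state,
and Section \ref{se:poisson} proves the explicit bounds.
The $O(1/n)$ estimates take up Sections \ref{se:correction}--\ref{se:completion}.
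Section \ref{se:consequences} draws three consequences, among them that $\pit_n$ and $\pi^*_n$
select the very same subsequence with probability tending to one.
Theorem \ref{th:sharp} is proved in Section \ref{se:sharp}, and Section \ref{se:conclusions} closes with some open questions.
Apart from the dynamic programming equation, the only earlier result that these proofs need is \eqref{eq:GS},
which enters only through \eqref{eq:main-expansion}.

\section{Policy $\pit_n$ and the Value Functions}\label{se:policy}

We use the \emph{room} $z = 1-s$ as the state.
A \emph{window policy} is a sequence of measurable functions $h_0, h_1, \ldots$ with $0 \leq h_k(z) \leq z$.
It selects an observation that has $k$ successors if and only if that observation lies in $[s, s + h_k(z)]$.
The windows of $\pit_n$ are
$$
\htil_0(z) = z \qquad \text{and} \qquad \htil_k(z) = \ell(kz)/k \quad \text{for } k \geq 1.
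$$
For a bounded measurable $f$ on $[0,1]$ and a window $h$, we set
\begin{align*}
T_h f(z) &= f(z) + \int_{z-h(z)}^z \{1 + f(x) - f(z)\}\,dx, \\
T f(z) &= f(z) + \int_0^z \{1 + f(x) - f(z)\}_+\,dx .
\end{align*}
Then $T_h f \leq Tf$, and both operators preserve pointwise order because $h(z) \leq z \leq 1$.
If $v_k(z)$ is the expected number of selections that a window policy makes from $k$ observations with initial room $z$,
then $v_0 = 0$ and $v_{k+1} = T_{h_k} v_k$.
We write $\vtil_k$ for the value functions of $\pit_n$.
The optimal values satisfy $v^*_0 = 0$ and $v^*_{k+1} = T v^*_k$ \citep{SamSte}, so that
$$
\E[L_n(\pit_n)] = \vtil_n(1) \qquad \text{and} \qquad \E[L_n(\pi^*_n)] = v^*_n(1).
$$

When a window policy is run on $n$ observations, we let $Z_k$ be the room at the moment when $k$ of them are still unseen.
Thus $z = Z_n \geq Z_{n-1} \geq \cdots \geq Z_0$.
Given $Z_{k+1}$, the reward from the next observation plus $f(Z_k)$ has mean $T_{h_k} f(Z_{k+1})$.
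Summing over $k$ gives, for any bounded measurable $f_0, f_1, \ldots$ with $f_0 = 0$, the identity
\begin{equation}\label{eq:telescope}
v_n(z) - f_n(z) = \sum_{k=0}^{n-1} \E\big[ (T_{h_k} f_k - f_{k+1})(Z_{k+1}) \big].
\end{equation}

From now on, $C$ is a finite constant that may change from line to line and that never depends on $n$, $k$, $z$, or $t$.

\begin{theorem}[Value Function Bounds]\label{th:value}
For all $n \geq 1$ and $z \in [0,1]$ one has
\begin{equation}\label{eq:sandwich}
u(nz) \leq \vtil_n(z) \leq v^*_n(z) \leq u\big( \{n + 1 + \tfrac12 \log n\} z \big).
\end{equation}
Furthermore, there are a function $g$ on $[0,\infty)$ and a constant $b_0$ with
\begin{equation}\label{eq:g-asymptotics}
g(t) = t u'(t) \big\{ \tfrac18 \log t + b_0 + O(t^{-1/2}) \big\} \qquad \text{as } t \to \infty,
\end{equation}
such that $W_n(z) = u(nz) + g(nz)/n$ satisfies, for all $n \geq 1$ and $z \in [0,1]$,
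\begin{equation}\label{eq:fine}
W_n(z) - \frac{Cz}{n} \leq \vtil_n(z) \leq v^*_n(z) \leq W_n(z) + \frac{Cz}{n}.
\end{equation}
\end{theorem}

To see where the theorem comes from, let $U_a(z) = u(az)$ for $a > 0$.
A change of variables in \eqref{eq:poisson} shows that
\begin{equation}\label{eq:euler}
T U_a(z) = u(az) + z u'(az) \qquad \text{and} \qquad T_{\htil_k} U_k = T U_k \quad \text{for } k \geq 1.
\end{equation}
Since $z u'(az)$ is the derivative of $U_a(z)$ in $a$,
the discrete recursion is Euler's method with unit step for the Poisson problem.
As in the classical error analysis of that method, we choose $g$ to cancel the leading local error.
The main work is to show that what is left adds up to $O(z/n)$ along the paths of both policies.

\section{Explicit Bounds from the Poisson Problem}\label{se:poisson}

We start with an elementary fact that will be applied both to $u$ and to $v^*_k$.

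\begin{lemma}[Width of a Window]\label{lm:window}
Let $f \in C^1[0,a]$ be strictly increasing or identically zero,
and let $h(z) = \max\{y \in [0,z] : f(z) - f(z-y) \leq 1\}$.
Then $h$ is continuous and
\begin{equation}\label{eq:leibniz}
\frac{d}{dz} \int_0^z \{1 + f(x) - f(z)\}_+ \, dx = 1 - h(z) f'(z).
\end{equation}
If $\sigma > 0$ and $f'(x) \leq \sigma/(2x^{1/2})$ on $(0,a]$, then $h(z) \geq 2 z^{1/2}\sigma^{-1} - \sigma^{-2}$.
\end{lemma}

\begin{proof}
The continuity is clear.
For each $z$ the expression in braces vanishes for at most one $x$, so \eqref{eq:leibniz} follows from dominated convergence.
If $h(z) = z$, the last claim says that $(z^{1/2} - \sigma^{-1})^2 \geq 0$.
Otherwise $f(z) - f(z - h(z)) = 1$, and integrating the bound on $f'$ gives
$(z - h(z))^{1/2} \leq z^{1/2} - \sigma^{-1}$. It remains to square both sides.
\end{proof}

The right-hand side of \eqref{eq:poisson} is Lipschitz in $u$ for the uniform norm,
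so Picard iteration gives a unique $C^1$ solution.
The integrand equals one at $x = 1$; hence $u' > 0$, and then $u' \leq 1$.
We will use the notation
$$
m(t) = t u'(t), \qquad \eta = \eta(t) = t - \ell(t), \qquad A(y) = 1 + u(y) - u(t),
$$
where the dependence of $A$ on $t$ is suppressed.
On $[0,t]$ one has $A \geq 0$ exactly on $[\eta, t]$, so \eqref{eq:poisson} and \eqref{eq:leibniz} give
\begin{equation}\label{eq:m}
m(t) = \int_\eta^t A(y)\,dy \qquad \text{and} \qquad m'(t) = 1 - \ell(t) u'(t).
\end{equation}
In particular $m' \geq 1 - m$, with equality as long as $u \leq 1$.
Thus $m(t) \geq 1 - e^{-t}$, and
\begin{equation}\label{eq:u2}
u(2) \geq \int_0^2 \Big( 1 - \frac t2 + \frac{t^2}{6} - \frac{t^3}{24} \Big) dt = \frac{23}{18}.
\end{equation}
There is therefore a point $t_0 \in [1,2)$ with $u(t_0) = 1$.
On $[0,t_0]$ we have $\ell(t) = t$ and $m(t) = 1 - e^{-t}$.
On $[t_0,\infty)$ we have $u(\eta) = u(t) - 1$, so $\eta$ is $C^1$ there, with $\eta' = u'(t)/u'(\eta)$.
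By \eqref{eq:m}, the function $u''$ is continuous on $[0,\infty)$ and is $C^1$ on each of $[0,t_0]$ and $[t_0,\infty)$.

The concavity of $u$ and bounds of the following kind are due to \citet{BruDel}. We include a short proof.

\begin{lemma}[Shape of $u$]\label{lm:shape}
One has $u'' < 0$ and $m' > 0$, and
\begin{equation}\label{eq:shape}
(2t)^{1/2} - \tfrac12 \leq \ell(t) \leq 2 t u'(t) \leq (2t)^{1/2} \qquad \text{for all } t \geq 0.
\end{equation}
In particular, $1/u'(t) \leq C(1+t)^{1/2}$.
\end{lemma}

\begin{proof}
Since $\eta A(\eta) = 0$, an integration by parts gives $\int_\eta^t m(y)\,dy = t - m(t)$.
With \eqref{eq:m}, this yields
\begin{equation}\label{eq:homogeneous}
t^2 u''(t) = t m'(t) - m(t) = - \int_\eta^t \{m(t) - m(y)\}\,dy.
\end{equation}
If $u'$ is strictly decreasing on $[0,y]$, then $\ell(y) u'(y) < u(y) - u(\eta(y)) \leq 1$, so $m'(y) > 0$.
Now $u''(0) = -1/2$. If $u''$ had a first zero $t$, then $m$ would be strictly increasing on $[0,t]$,
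and \eqref{eq:homogeneous} would give $u''(t) < 0$.
Hence $u'' < 0$ and $m' > 0$ everywhere.

On $[\eta,t]$ the function $A$ is concave and non-negative, with $A(t) = 1$.
Comparing it with its chord and with its tangent at $t$, we get $\ell/2 \leq m \leq 1/(2u')$.
The second inequality says that $u'(t) \leq (2t)^{-1/2}$,
and Lemma \ref{lm:window} with $\sigma = 2^{1/2}$ then gives the lower bound on $\ell$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sandwich}]
We have $\vtil_1(z) = z \geq u(z)$, and $T_{\htil_k} U_k \geq U_{k+1}$ by \eqref{eq:euler} and concavity.
The lower bound follows by induction.

For the upper bound, put $a_k = k + 1 + \frac12 \log k$.
Concavity and \eqref{eq:u2} give $v^*_1(z) = z \leq u(a_1 z)$.
Since $m$ increases, we have for $z > 0$ that
$$
T U_a(z) = u(az) + \frac{m(az)}{a} \leq u(az) + \int_{az}^{a e^{1/a} z} \frac{m(y)}{y}\,dy = u(a e^{1/a} z).
$$
The induction is therefore complete once we know that $a_k e^{1/a_k} \leq a_{k+1}$.
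Using $i! \geq 2 \cdot 3^{i-2}$ for $i \geq 2$ in the exponential series, we find
$$
a_k e^{1/a_k} - a_k - 1 \leq \frac{1}{2(a_k - 1/3)} \leq \frac{1}{2k+1} \leq \frac12 \log\Big(1 + \frac1k\Big) = a_{k+1} - a_k - 1,
$$
as required.
\end{proof}

The first inequality of \eqref{eq:main-explicit} comes from the comparison method of \citet{GS-Bernoulli}, run with explicit constants.

\begin{lemma}[Explicit Lower Bound]\label{lm:explicit}
For $t \geq 1$ one has $u(t) \geq (2t)^{1/2} - \frac1{12}\log t - 1$.
\end{lemma}

\begin{proof}
Let $f(x) = u(x^2/2)$ and $\varphi(x) = x - \frac16 \log x + (18x)^{-1} - \frac56$.
For $x \geq 2$, equation \eqref{eq:poisson} gives
$$
f'(x) \geq Jf(x), \qquad \text{where } Jf(x) = 2\int_0^1 \{1 + f(x-\xi) - f(x)\} \Big(1 - \frac{\xi}{x}\Big) d\xi .
$$
The inequality $-\log(1 - \xi/x) > \xi/x$ shows that
$$
J\varphi(x) > \Big(1 - \frac{1}{3x}\Big) + \Big(\frac{1}{6x} - \frac{1}{9x^2}\Big) + \frac{1}{18x^2} = \varphi'(x).
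$$
By \eqref{eq:shape} we have $f' \leq 1$, so \eqref{eq:u2} gives $x - f(x) \leq 13/18$ on $[1,2]$. Hence $f > \varphi$ on $[1,2]$.
At a first zero $x > 2$ of $f - \varphi$ we would have $f'(x) \leq \varphi'(x) < J\varphi(x) \leq Jf(x) \leq f'(x)$, which is impossible.
Thus $f > \varphi$ on $[1,\infty)$, and the lemma follows because $\frac56 + \frac1{12}\log 2 < 1$.
\end{proof}

\section{The Correction Function}\label{se:correction}

Let $q = -u''$. We define $g$ as a solution of the linear equation
\begin{equation}\label{eq:g}
t g'(t) - g(t) + \int_\eta^t \{g(t) - g(y)\}\,dy = \tfrac12 t^2 q(t).
\end{equation}
On $[0,t_0]$ we have $t^2 q(t) = 1 - (1+t)e^{-t}$, and we take
$$
g(t) = \tfrac12\{1 - (1+t)e^{-t}\},
$$
which satisfies \eqref{eq:g} by direct substitution.
Picard iteration extends $g$ uniquely to a $C^1$ solution on $[0,\infty)$,
and \eqref{eq:g} shows that $g$ is $C^2$ on $[t_0,\infty)$.
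The function $w(t) = g(t)/t$, with $w(0) = 0$, is then $C^1$ on $[0,\infty)$ and $C^2$ on each of $[0,t_0]$ and $[t_0,\infty)$.
We abbreviate $\Lambda(t) = \log(2+t)$.

\begin{proposition}[Derivative Bounds]\label{pr:derivatives}
The function $g$ satisfies \eqref{eq:g-asymptotics}, and $q(t) = (2t)^{-3/2} + O(t^{-2})$ as $t \to \infty$.
Moreover, for all $t \geq 0$, with one-sided derivatives at $t_0$, one has
\begin{equation}\label{eq:derivative-bounds}
|u'''(t)| + |w''(t)| \leq C (1+t)^{-5/2} \Lambda(t)
\qquad \text{and} \qquad
|g'(t)| \leq C u'(t) \Lambda(t).
\end{equation}
\end{proposition}

We will see that four different derivatives satisfy integral equations of the same type, so we treat that type first.

\subsection{A Stability Lemma}

The next lemma does the job that a coupling argument does in \citet{GS-Bernoulli}.

\begin{lemma}[Stability]\label{lm:stability}
Let $a, \nu \in \R$, let $f$ be continuous on $[2,\infty)$,
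and let $K$ be measurable with $K(t,y) = (y-\eta)/t + O(t^{-1})$ uniformly for $y \in [\eta,t]$ as $t \to \infty$. If
$$
f(t) + \int_\eta^t K(t,y) f(y)\,dy = 2a t^{-\nu} + O(t^{-\nu-1/2}),
$$
then $f(t) = a t^{-\nu} + O(t^{-\nu-1/2})$.
\end{lemma}

\begin{proof}
By \eqref{eq:shape}, $\int_\eta^t K(t,y) y^{-\nu} dy = t^{-\nu} + O(t^{-\nu-1/2})$.
After subtracting $a t^{-\nu}$ from $f$, we may therefore assume that $a = 0$.
Let $P(x) = x^{2\nu+1} f(x^2/2)$, and let $P^*(x)$ be the maximum of $|P|$ on $[2,x]$. We must show that $P^*$ is bounded.

Substitute $t = x^2/2$ and $y = (x-\xi)^2/2$.
Since $\ell(t) = x + O(1)$, the variable $\xi$ runs from $0$ to $1 + O(x^{-1})$,
and $K(t,y)(x-\xi) = 2(1-\xi) + O(x^{-1})$.
Let $\phi$ be the probability density $2(1-\xi)$ on $[0,1]$. For large $x$, the hypothesis becomes
$$
P(x) + (\phi * P)(x) = e(x), \qquad \text{with } |e(x)| \leq C + C x^{-1} P^*(x).
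$$
Inserting this relation into one half of its own convolution term gives
$$
P = e - \tfrac12\, \phi * e + \tfrac12\, (\phi * \phi - \phi) * P .
$$
The probability densities $\phi$ and $\phi * \phi$ are both positive on $(0,1)$, so $\frac12\|\phi * \phi - \phi\|_1 < 1$.
Hence there are $\rho < 1$ and $x_0$ such that $|P(x)| \leq C + \rho P^*(x)$ for $x \geq x_0$.
It follows that $P^*(x) \leq \max\{P^*(x_0), C/(1-\rho)\}$ for all $x$.
\end{proof}

\subsection{Proof of the Derivative Bounds}

The bounds \eqref{eq:derivative-bounds} are clear on bounded intervals, so we let $t \to \infty$.
Taylor's formula gives
$$
1 = u(t) - u(\eta) = \ell(t) u'(t) + \int_\eta^t (y-\eta) q(y)\,dy,
$$
while \eqref{eq:m} gives $u' - tq = 1 - \ell u'$. Therefore
\begin{equation}\label{eq:q}
t q(t) + \int_\eta^t (y-\eta) q(y)\,dy = u'(t).
\end{equation}
By \eqref{eq:shape}, $u'(t) = (2t)^{-1/2} + O(t^{-1})$.
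We divide \eqref{eq:q} by $t$ and apply Lemma \ref{lm:stability} to get $q(t) = (2t)^{-3/2} + O(t^{-2})$. Consequently,
$$
\int_\eta^t q(y)\,dy = O(t^{-1})
\qquad \text{and} \qquad
\ell'(t) = \frac{u'(\eta) - u'(t)}{u'(\eta)} = O(t^{-1/2}).
$$
Next we write the integral in \eqref{eq:q} as $\int_0^{\ell(t)} (\ell(t) - x) q(t-x)\,dx$ and differentiate. This gives
$$
t q'(t) + \int_\eta^t (y-\eta) q'(y)\,dy = -2q(t) - \ell'(t)\int_\eta^t q(y)\,dy = O(t^{-3/2}),
$$
so Lemma \ref{lm:stability} with $a = 0$ yields $u'''(t) = -q'(t) = O(t^{-5/2})$.

By \eqref{eq:homogeneous}, the function $m$ solves the homogeneous version of \eqref{eq:g}.
The substitution $g = m\psi$ therefore turns \eqref{eq:g} into
\begin{equation}\label{eq:psi}
t m(t) \psi'(t) + \int_\eta^t m(y)\{\psi(t) - \psi(y)\}\,dy = \tfrac12 t^2 q(t).
\end{equation}
After dividing by $t m(t)$ and using Fubini's theorem, we obtain
$$
\psi'(t) + \int_\eta^t K(t,y) \psi'(y)\,dy = \frac{q(t)}{2u'(t)} = \frac{1}{4t} + O(t^{-3/2}),
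\qquad K(t,y) = \frac{\int_\eta^y m(x)\,dx}{t m(t)} .
$$
On $[\eta,t]$ we have $m = (t/2)^{1/2} + O(1)$, so this kernel satisfies the hypothesis of Lemma \ref{lm:stability}.
Hence $\psi'(t) = (8t)^{-1} + O(t^{-3/2})$, and an integration proves \eqref{eq:g-asymptotics}.

Finally, we differentiate \eqref{eq:psi}, again after the substitution $y = t - x$, and we find
\begin{align*}
t m(t)\psi''(t) &+ \int_\eta^t m(y)\{\psi'(t) - \psi'(y)\}\,dy
 = \big(\tfrac12 t^2 q(t)\big)' - \big(t m(t)\big)' \psi'(t) \\
&\quad - \ell'(t) m(\eta)\{\psi(t) - \psi(\eta)\} - \int_\eta^t m'(y)\{\psi(t) - \psi(y)\}\,dy .
\end{align*}
For $y \in [\eta,t]$, both $m'(y) = u'(y) - y q(y)$ and $\psi(t) - \psi(y)$ are $O(t^{-1/2})$.
Each of the four terms on the right is thus $O(t^{-1/2})$, and so
$$
\psi''(t) + \int_\eta^t K(t,y)\psi''(y)\,dy = O(t^{-2}).
$$
Lemma \ref{lm:stability} gives $\psi''(t) = O(t^{-2})$. Since $w = u'\psi$, we conclude that
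$$
w'' = u'''\psi + 2u''\psi' + u'\psi'' = O(t^{-5/2}\log t)
\quad \text{and} \quad
g' = m'\psi + m\psi' = O(t^{-1/2}\log t).
$$
This proves Proposition \ref{pr:derivatives}. \qed

\section{Residuals and their Sums}\label{se:residuals}

We set $W_0 = 0$, so that $W_k(z) = u(kz) + z w(kz)$ for all $k \geq 0$.
To use \eqref{eq:telescope} with $f_k = W_k$, we need a bound on each one-step residual
and some control of the room $Z_k$ at which it is evaluated.

\subsection{The One-Step Residuals}

\begin{proposition}[Residual Bound]\label{pr:residual}
For all $k \geq 0$ and $z \in [0,1]$ one has
$$
|T_{\htil_k} W_k(z) - W_{k+1}(z)| + |T W_k(z) - W_{k+1}(z)| \leq C z^3 (1+kz)^{-9/4}.
$$
\end{proposition}

To handle the second term, we first check that any function close to $W_k$ leads to almost the same decisions as $U_k$.

\begin{lemma}[Disagreement Set]\label{lm:disagreement}
Let $f_1, f_2, \ldots$ be continuous functions on $[0,1]$ with $|f_k(x) - W_k(x)| \leq Cx/k$.
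Given $k \geq 1$ and $z \in [0,1]$, put $t = kz$ and $D(y) = 1 + f_k(y/k) - f_k(z)$. Then
\begin{equation}\label{eq:D-A}
|D(y) - A(y)| \leq C k^{-1} \Lambda(t) \{1 + |A(y)|\} \qquad \text{for } y \in [0,t].
\end{equation}
If $S$ is the set of $y \in [0,t]$ at which exactly one of $A(y)$ and $D(y)$ is negative, and $|S|$ is its measure, then
$$
k^{-1}|S| \leq C z^2 (1+t)^{-3/2}\Lambda(t)
\qquad \text{and} \qquad
|D| \leq C z (1+t)^{-1}\Lambda(t) \ \text{ on } S.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:derivative-bounds}, $|g(t) - g(y)| \leq C\Lambda(t)\{u(t) - u(y)\} = C\Lambda(t)\{1 - A(y)\}$, and this gives \eqref{eq:D-A}.

There is a constant $t_1 \in (0,1]$ such that $|f_k(x)| \leq 1/2$ whenever $kx \leq t_1$.
If $t \leq t_1$, then $A$ and $D$ are non-negative and $S$ is empty.
We may thus assume that $t > t_1$, and then $k^{-1} \leq Cz/(1+t)$.
Let $\varepsilon = Ck^{-1}\Lambda(t)$ be the coefficient in \eqref{eq:D-A}.
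If $\varepsilon > 1/2$, then $k$ is bounded because $t \leq k$, and $z$ is bounded away from zero, so both claims are trivial.
If $\varepsilon \leq 1/2$, then on $S$ we have
$$
|A| + |D| = |D - A| \leq \varepsilon + |A|/2,
$$
so $|A| \leq 2\varepsilon$ and $|D| \leq \varepsilon$.
Since $A' \geq u'(t)$ on $[0,t]$, we also get $|S| \leq 4\varepsilon/u'(t) \leq C\varepsilon(1+t)^{1/2}$.
Both claims follow from $k^{-1} \leq Cz/(1+t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:residual}]
For $k = 0$ both operators return $z$, while $W_1(z) = u(z) + g(z) = z + O(z^3)$.
For $k \geq 1$ and $t = kz$, equations \eqref{eq:m} and \eqref{eq:g} and the relation $tg' - g = t^2 w'$ give
\begin{align*}
T_{\htil_k} W_k(z) - W_k(z)
&= \frac1k \int_\eta^t A(y)\,dy + \frac{1}{k^2}\int_\eta^t \{g(y) - g(t)\}\,dy \\
&= z u'(t) + \tfrac12 z^2 u''(t) + z^2 w'(t).
\end{align*}
On the other hand,
$$
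W_{k+1}(z) - W_k(z) = u(t+z) - u(t) + z\{w(t+z) - w(t)\}.
$$
By Taylor's formula with integral remainder and \eqref{eq:derivative-bounds},
the two expressions differ by at most $Cz^3(1+t)^{-5/2}\Lambda(t)$.
Lemma \ref{lm:disagreement} with $f_k = W_k$ gives
$$
0 \leq TW_k(z) - T_{\htil_k}W_k(z) = \frac1k \int_S |D(y)|\,dy \leq Cz^3(1+t)^{-5/2}\Lambda(t)^2 .
$$
The proposition follows because $\Lambda(t) + \Lambda(t)^2 \leq C(1+t)^{1/4}$.
\end{proof}

\subsection{The Remaining Room}

Define $\sigma_0 = 2$ and $\sigma_{k+1} = \sigma_k + \sigma_k^{-1}$.
Squaring the recursion shows that $2(k+1) \leq \sigma_k^2 \leq 4(k+1)$.
We call a window policy \emph{regular} if there is a constant $\kappa \geq 0$ such that
\begin{equation}\label{eq:regular}
h_k(z) \geq 2z^{1/2}\sigma_k^{-1} - \kappa\,\sigma_k^{-2} \qquad \text{for all } k \geq 0 \text{ and } z \in [0,1].
\end{equation}
Finitely many values of $k$ can always be accommodated by enlarging $\kappa$.
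Every profile policy is regular, since for $k \geq 1$ its windows are at least $\{2z/(k+1)\}^{1/2} - C/k$.

\begin{lemma}[Regularity of the Optimal Policy]\label{lm:optimal-regular}
The optimal policy is a regular window policy, and $v^*_k(z) \leq \sigma_k z^{1/2}$.
\end{lemma}

\begin{proof}
We show by induction that $v^*_k$ is $C^1$, that it is strictly increasing if $k \geq 1$,
and that $(v^*_k)'(z) \leq \sigma_k/(2z^{1/2})$. This is clear for $k = 0$.
If it holds for $k$, let $h^*_k$ be the window that Lemma \ref{lm:window} assigns to $v^*_k$.
Then $Tv^*_k = T_{h^*_k}v^*_k$, and $h^*_k$ satisfies \eqref{eq:regular} with $\kappa = 1$.
From \eqref{eq:leibniz} we get the derivative recursion $(v^*_{k+1})' = 1 + (1 - h^*_k)(v^*_k)'$,
which was also used by \citet{ANS}. Hence $v^*_{k+1}$ is $C^1$, and
$$
1 \leq (v^*_{k+1})'(z) \leq 1 + \Big(1 - \frac{2z^{1/2}}{\sigma_k} + \frac{1}{\sigma_k^2}\Big)\frac{\sigma_k}{2z^{1/2}}
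= \frac{\sigma_{k+1}}{2z^{1/2}} .
$$
This closes the induction. The bound on $v^*_k$ follows by integration.
\end{proof}

\begin{proposition}[Moments of the Room]\label{pr:moments}
Fix an integer $p \geq 2$, and run a regular policy from $Z_n = z$. Then
\begin{equation}\label{eq:moments}
\E[Z_k^p]^{1/p} \leq C\Big(\frac{kz}{n} + \frac1k\Big) \qquad \text{for } 1 \leq k \leq n.
\end{equation}
If $nz \geq 1$, $j = \lceil (n/z)^{1/2} \rceil$, and $0 < r < p$, then
\begin{equation}\label{eq:sum}
\sum_{k=0}^{n-1} \E\big[Z_{k+1}^p (1 + kZ_{k+1})^{-r}\big] \leq C\Big\{ j^{1-p} + j^{2r-2p}\sum_{k=j}^n k^{p-2r} \Big\}.
\end{equation}
The constants depend only on $p$, $r$, and $\kappa$.
\end{proposition}

\begin{proof}
Given $Z_{k+1} = x$, the mean of $Z_k^p$ is $x^p - \int_0^{h_k(x)} \{x^p - (x-y)^p\}\,dy$.
This can only increase if we replace $h_k(x)$ by $d = (2x^{1/2}\sigma_k^{-1} - \kappa\sigma_k^{-2})_+$.
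The integrand is at least $px^{p-1}y - p^2x^{p-2}y^2$, and we have
$$
d^2 \geq 4x\sigma_k^{-2} - 4\kappa x^{1/2}\sigma_k^{-3} \qquad \text{and} \qquad d^3 \leq 8x^{3/2}\sigma_k^{-3}.
$$
Therefore
$$
\E[Z_k^p \mid Z_{k+1} = x] \leq x^p - 2p\,\sigma_k^{-2}x^p + C\sigma_k^{-3}x^{p-1/2}.
$$
Let $\mu_k = \E[Z_k^p]^{1/(2p)}$. Jensen's inequality and the convexity of $y \mapsto y^{2p}$ give
$$
\mu_k^{2p} \leq \mu_{k+1}^{2p} + 2p\,\mu_{k+1}^{2p-1}\{C\sigma_k^{-3} - \sigma_k^{-2}\mu_{k+1}\}
\leq \{(1 - \sigma_k^{-2})\mu_{k+1} + C\sigma_k^{-3}\}^{2p}.
$$
Since $1 - \sigma_k^{-2} \leq \sigma_k/\sigma_{k+1}$, we obtain $\mu_k/\sigma_k \leq \mu_{k+1}/\sigma_{k+1} + C\sigma_k^{-4}$.
Summing from $k$ to $n-1$ gives $\mu_k/\sigma_k \leq z^{1/2}/\sigma_n + C/k$, which proves \eqref{eq:moments}.

If $nz \geq 1$, then $j \leq n$, and \eqref{eq:moments} gives $\E[Z_k^p]^{1/p} \leq Ck/j^2$ for $j \leq k \leq n$.
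Each term of \eqref{eq:sum} with $k < j$ is at most $\E[Z_j^p] \leq Cj^{-p}$.
Each term with $k \geq j$ is at most $k^{-r}\E[Z_{k+1}^{p-r}] \leq Ck^{-r}(k/j^2)^{p-r}$.
\end{proof}

\section{Completion of the Proof of the $O(1/n)$ Bounds}\label{se:completion}

For a regular policy started from $Z_n = z$, we have
\begin{equation}\label{eq:residual-sum}
\sum_{k=0}^{n-1} \E\big[Z_{k+1}^3 (1 + kZ_{k+1})^{-9/4}\big] \leq \frac{Cz}{n}.
\end{equation}
Indeed, if $nz < 1$ the sum is at most $nz^3 \leq z/n$.
If $nz \geq 1$, then \eqref{eq:sum} with $p = 3$ and $r = 9/4$ bounds it by $Cj^{-2} \leq Cz/n$.

We now apply \eqref{eq:telescope} with $f_k = W_k$ to each of the two policies.
For $\pit_n$, Proposition \ref{pr:residual} and \eqref{eq:residual-sum} give $\vtil_n(z) \geq W_n(z) - Cz/n$.
For the optimal policy, which is regular by Lemma \ref{lm:optimal-regular}, we use $T_{h^*_k} \leq T$ to get
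$$
v^*_n(z) - W_n(z) \leq \sum_{k=0}^{n-1} \E\big[(TW_k - W_{k+1})(Z_{k+1})\big] \leq \frac{Cz}{n}.
$$
This proves \eqref{eq:fine}, and with it Theorem \ref{th:value}.

To deduce Theorem \ref{th:main}, take $z = 1$.
The gap \eqref{eq:main-gap} follows from \eqref{eq:fine},
and \eqref{eq:main-explicit} follows from \eqref{eq:sandwich} and Lemma \ref{lm:explicit}.
Since $u'(t) = O(t^{-1/2})$ and $u''(t) = O(t^{-3/2})$, the estimate \eqref{eq:g-asymptotics} gives
\begin{equation}\label{eq:time-shift}
W_n(1) = u(n) + u'(n)\big\{\tfrac18\log n + b_0\big\} + O(n^{-1}) = u\big(n + \tfrac18\log n + b_0\big) + O(n^{-1}).
\end{equation}
Inserting $t = n + \frac18\log n + b_0$ in \eqref{eq:GS} yields \eqref{eq:main-expansion} with $b = 8b_0 + 1/9$. \qed

\section{Three Consequences}\label{se:consequences}

The uniformity of \eqref{eq:fine} lets us compare the decisions of two policies as well as their values.

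\begin{proposition}[Identical Selections]\label{pr:same}
When $\pit_n$ and $\pi^*_n$ are run on the same sample, they select the same subsequence with probability $1 - O(n^{-1/2}\log^2 n)$.
\end{proposition}

\begin{proof}
We have $h^*_0 = \htil_0$. By \eqref{eq:fine}, Lemma \ref{lm:disagreement} applies with $f_k = v^*_k$, and for $1 \leq k < n$ it gives
$$
|h^*_k(z) - \htil_k(z)| = k^{-1}|S| \leq C\Lambda(n)\,z^2(1+kz)^{-3/2}.
$$
The two policies have the same room until their first disagreement.
The probability that they ever disagree is thus at most $\sum_k \E|(h^*_k - \htil_k)(Z_{k+1})|$, computed under $\pit_n$.
Now use \eqref{eq:sum} with $p = 2$ and $r = 3/2$.
\end{proof}

Next we show that an approximation of $\ell$ suffices, with a loss that is quadratic in the error.

\begin{proposition}[Approximate Profiles]\label{pr:table}
Let $\lambda$ be a profile with $\lambda = \ell$ on $[0,t_0]$ and $|\lambda - \ell| \leq \delta \leq 1$ everywhere.
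Then, with a constant that does not depend on $\lambda$ or $\delta$,
$$
\E[L_n(\pi^*_n)] - \E[L_n(\pi_n^{\lambda,0})] \leq C(\delta^2 + n^{-1}) \qquad \text{for all } n \geq 1.
$$
\end{proposition}

\begin{proof}
The windows $h_k$ of $\pi_n^{\lambda,0}$ satisfy \eqref{eq:regular} with a universal $\kappa$,
and they agree with $\htil_k$ unless $t = kz > t_0$.
In that case $A(\eta) = 0$, so $|A| \leq C\delta t^{-1/2}$ between $\eta$ and $t - \lambda(t)$.
By \eqref{eq:D-A} with $f_k = W_k$ and the inequality $2xy \leq x^2 + y^2$,
$$
|T_{h_k}W_k(z) - T_{\htil_k}W_k(z)| \leq \frac{C\delta}{k}\Big\{\frac{\delta}{t^{1/2}} + \frac{\Lambda(t)}{k}\Big\}
\leq \frac{C\delta^2}{k t^{1/2}} + \frac{C t^{1/2}\Lambda(t)^2}{k^3}.
$$
The last term is at most $Cz^3(1+t)^{-9/4}$, so it is covered by \eqref{eq:residual-sum}.
For the other term, fix a path and let $k_1$ be the least $k$, if there is one, with $kZ_{k+1} > t_0$.
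For $k \geq k_1$ we have $kZ_{k+1} \geq k/k_1$, so these terms add up to at most
$C\delta^2 k_1^{1/2}\sum_{k \geq k_1} k^{-3/2} \leq C\delta^2$.
The claim now follows from \eqref{eq:telescope}, Proposition \ref{pr:residual}, and \eqref{eq:fine}.
\end{proof}

It is known that $\ell(t) = (2t)^{1/2} - \frac13 + O(t^{-1/2})$ \citep{GS-Bernoulli,GS-SPA}.
For any $\delta > 0$, one can therefore take $\lambda$ to be piecewise linear on a bounded interval and equal to $(2t)^{1/2} - \frac13$ beyond it.
A finite table of numbers, the same for every $n$, thus brings the limiting gap below any prescribed level.

Our last consequence is that the rate $1/n$ can be beaten if the policy may use $g$ as well as $u$.
We will need \eqref{eq:telescope} with $f_k = v^*_k$, which says that every window policy satisfies
\begin{equation}\label{eq:gap-identity}
v^*_n(1) - v_n(1) = \sum_{k=0}^{n-1}\E[\Delta_k(Z_{k+1})],
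\qquad \text{where } \Delta_k = Tv^*_k - T_{h_k}v^*_k \geq 0.
\end{equation}

\begin{proposition}[Corrected Policy]\label{pr:corrected}
The policy with windows
$$
h_k(z) = \max\{y \in [0,z] : W_k(z) - W_k(z-y) \leq 1\}
$$
has optimality gap $O(n^{-3/2})$.
\end{proposition}

\begin{proof}
Put $t = kz$. By \eqref{eq:derivative-bounds}, there is a $k_0$ such that $W_k' \geq ku'(t)/2$ on $[0,z]$ whenever $k \geq k_0$.
For these $k$, Lemma \ref{lm:disagreement} gives $|h_k - \htil_k| \leq C/k$, so the policy is regular.
By \eqref{eq:fine}, the numbers $1 + W_k(x) - W_k(z)$ and $1 + v^*_k(x) - v^*_k(z)$ can differ in sign
only if both are at most $Cz/k$ in absolute value. Hence
$$
\Delta_k(z) \leq \frac{C(z/k)^2}{k u'(t)} \qquad \text{for } k \geq k_0.
$$
For every $k$ we also have $h_k(z) = h^*_k(z) = z$, and so $\Delta_k(z) = 0$, when $t$ is below a fixed positive constant.
It follows that $\Delta_k(z) \leq Cz^5(1+t)^{-5/2}$ for all $k$ and $z$.
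We finish with \eqref{eq:gap-identity} and \eqref{eq:sum} for $p = 5$ and $r = 5/2$.
\end{proof}

\section{A Lower Bound for Profile Policies}\label{se:sharp}

We now prove Theorem \ref{th:sharp}.
Fix $\lambda$ and $\theta$, and run $\pi_n^{\lambda,\theta}$ from $Z_n = 1$.
Constants in this section may depend on $\lambda$ and $\theta$.
We only need to consider those $n$ for which $\Gamma_n \leq 1$.
The plan is to find an interval of values of $kZ_{k+1}$ on which the policy errs,
and to show that it spends on the order of $n^{1/2}$ steps there.

\begin{lemma}[Visits to an Interval]\label{lm:visits}
Given $0 < \alpha < \beta$, there are constants $\delta > 0$ and $M < \infty$ such that, for all large $n$ with $\Gamma_n \leq 1$,
$$
\sum_{\delta n^{1/2} \leq k \leq Mn^{1/2}} \Prob(\alpha \leq kZ_{k+1} \leq \beta) \geq \delta n^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $j = \lfloor Mn^{1/2}\rfloor$ and $Y = (jZ_j)^{1/2}$.
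The first $n-j$ observations yield at most $v^*_{n-j}(1)$ selections on average.
By Lemma \ref{lm:optimal-regular}, the last $j$ yield at most $\sigma_j\E[Z_j^{1/2}] \leq 3\E[Y]$.
So \eqref{eq:main-expansion} gives
$$
3\E[Y] \geq v^*_n(1) - v^*_{n-j}(1) - 1 = 2^{-1/2}M - 1 + o(1).
$$
We fix $M$ so that $\E[Y] \geq 2(\beta+1)^{1/2}$ for large $n$.
By \eqref{eq:moments}, there is a constant $B$ with $\E[Y^2] \leq B$.
The Paley--Zygmund inequality gives $\Prob(Y^2 \geq \beta+1) \geq 1/B$. With $R = 2B^2$, Markov's inequality then gives
$$
\Prob(\beta + 1 \leq jZ_j \leq R) \geq 1/(2B).
$$
Conditionally on this event, none of the last $j$ observations reaches $1 - Z_j$ with probability at least $(1 - R/j)^j$,
which exceeds $e^{-2R}$ for large $n$.
In that case $Z_{k+1} = Z_j$ for all $k < j$.
The interval $[\alpha/Z_j, \beta/Z_j]$ lies in $[\alpha j/R, j)$ and contains at least $(\beta-\alpha)j/R - 1$ integers $k$,
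each of which then has $\alpha \leq kZ_{k+1} \leq \beta$.
The lemma follows if $\delta$ is small enough.
\end{proof}

It remains to bound $\Delta_k(z)$ from below when $t = kz$ lies in a suitable interval $[\alpha,\beta]$ and $k$ is large.
All estimates below are uniform for $t \in [\alpha,\beta]$ and $y \in [0,t]$.
Let $D(y) = 1 + v^*_k(y/k) - v^*_k(z)$. Since $z/k \leq \beta k^{-2}$, the bounds \eqref{eq:fine} give
\begin{equation}\label{eq:D-local}
D(y) = A(y) + k^{-1}\{g(y) - g(t)\} + O(k^{-2}).
\end{equation}
With $\omega = 1 + \theta/k$ and $y_k = t - \lambda(\omega t)/\omega$, the definition \eqref{eq:profile-policy} gives
\begin{equation}\label{eq:Delta-local}
k\Delta_k(z) = \int_0^{y_k}\{D(y)\}_+\,dy + \int_{y_k}^t\{-D(y)\}_+\,dy.
\end{equation}

Suppose first that $\lambda$ is not identically $\ell$, and choose $[\alpha,\beta]$ so that $\lambda \neq \ell$ throughout it.
As $k \to \infty$, the right-hand side of \eqref{eq:Delta-local} converges uniformly
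to the integral of $|A|$ over the interval between $\eta(t)$ and $t - \lambda(t)$.
This limit is positive and continuous in $t$, so $\Delta_k(z) \geq \gamma/k$ for some $\gamma > 0$ and all large $k$.
By \eqref{eq:gap-identity} and Lemma \ref{lm:visits}, we get $\Gamma_n \geq \min\{1, \gamma\delta/M\}$ for all large $n$.
This case includes $\widehat\pi_n$, whose profile equals $2$ at $t = 2$, whereas $\ell(2) < 2$ because $t_0 < 2$.

Suppose now that $\lambda = \ell$, and let $\chi = g - \theta m$. By \eqref{eq:g-asymptotics}, $\chi(t) \to \infty$.
At the first $t$ where $\chi$ reaches $1 + \max_{[0,t_0]}\chi$, we have $t > t_0$ and $\chi(t) > \chi(\eta(t))$.
We can thus choose $[\alpha,\beta] \subset (t_0,\infty)$ and $\gamma > 0$ so that $\chi(t) - \chi(\eta(t)) \geq 4\gamma$ on $[\alpha,\beta]$.
Here $\omega y_k = \eta(\omega t)$, so $y_k = \eta(t) + O(k^{-1})$ and $u(\omega y_k) = u(\omega t) - 1$.
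Expanding the last relation gives
$$
A(y_k) = \theta k^{-1}\{m(t) - m(\eta(t))\} + O(k^{-2}).
$$
For $y_k \leq y \leq y_k + \gamma/k$ we have $A(y) \leq A(y_k) + \gamma/k$ and $g(y) = g(\eta(t)) + O(k^{-1})$.
For large $k$ this range of $y$ lies in $[0,t]$, and on it \eqref{eq:D-local} gives
$$
D(y) \leq -\frac{\chi(t) - \chi(\eta(t))}{k} + \frac{\gamma}{k} + O(k^{-2}) \leq -\frac{\gamma}{k}.
$$
Hence $\Delta_k(z) \geq \gamma^2k^{-3}$ by \eqref{eq:Delta-local}.
Now \eqref{eq:gap-identity} and Lemma \ref{lm:visits} give $\Gamma_n \geq \gamma^2\delta M^{-3}n^{-1}$ for all large $n$,
and Theorem \ref{th:sharp} is proved. \qed

\section{Connections and Open Questions}\label{se:conclusions}

The recursion $v^*_{k+1} = Tv^*_k$ also describes the online packing of as many items as possible
into a knapsack of capacity $z \leq 1$ when the item sizes are uniform on $[0,1]$ \citep{CFW}.
Theorem \ref{th:value} therefore holds without change for that problem.
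\citet{AKX} allow much more general size distributions.
For those, the Poisson value need not be a function of a single variable,
and we do not know whether one profile can still give a vanishing gap.

Formula \eqref{eq:time-shift} measures the advantage of a regular schedule of observations over a random one.
Up to an error of $O(1/n)$, a sample of exactly $n$ observations is worth as much as
a Poisson stream with $n + \frac18\log n + b_0$ observations on average.
The constant $b_0$ is determined by \eqref{eq:g}, just as $c^*$ is determined by \eqref{eq:poisson},
but we have no closed form for either.
We have also not computed the constant in \eqref{eq:main-gap}.
When a numerical guarantee is needed, \eqref{eq:main-explicit} and \eqref{eq:shape} give
$$
\E[L_n(\pi^*_n)] - \E[L_n(\pit_n)] \leq \frac{2 + \log n}{(8n)^{1/2}} \qquad \text{for all } n \geq 1.
$$

Finally, Proposition \ref{pr:corrected} invites the question of whether every rate $n^{-r}$
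can be reached with finitely many functions of one variable.
Our argument does not extend directly, since the Taylor expansion in Proposition \ref{pr:residual}
would need more smoothness at $t_0$ than we have shown.

\begin{thebibliography}{99}

\bibitem[Arlotto et~al.(2026)]{AKX}
A.~Arlotto, Y.-T. Kuo, and X.~Xie.
Reoptimization in the dynamic and stochastic knapsack problem: from near-optimality to distributional equivalence.
arXiv:2611.37827, 2026.

\bibitem[Arlotto et~al.(2015)]{ANS}
A.~Arlotto, V.~V. Nguyen, and J.~M. Steele.
Optimal online selection of a monotone subsequence: a central limit theorem.
\emph{Stochastic Process. Appl.}, 125:3596--3622, 2015.

\bibitem[Arlotto et~al.(2018)]{AWX}
A.~Arlotto, Y.~Wei, and X.~Xie.
An adaptive $O(\log n)$-optimal policy for the online selection of a monotone subsequence from a random sample.
\emph{Random Structures Algorithms}, 52:41--53, 2018. arXiv:1605.03998.

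\bibitem[Bruss and Delbaen(2001)]{BruDel}
F.~T. Bruss and F.~Delbaen.
Optimal rules for the sequential selection of monotone subsequences of maximum expected length.
\emph{Stochastic Process. Appl.}, 96:313--342, 2001.

\bibitem[Bruss and Robertson(1991)]{BruRob}
F.~T. Bruss and J.~B. Robertson.
``Wald's lemma'' for sums of order statistics of i.i.d.\ random variables.
\emph{Adv. in Appl. Probab.}, 23:612--623, 1991.

\bibitem[Coffman et~al.(1987)]{CFW}
E.~G. Coffman, Jr., L.~Flatto, and R.~R. Weber.
Optimal selection of stochastic intervals under a sum constraint.
\emph{Adv. in Appl. Probab.}, 19:454--473, 1987.

\bibitem[Gnedin(1999)]{Gne99}
A.~Gnedin.
Sequential selection of an increasing subsequence from a sample of random size.
\emph{J. Appl. Probab.}, 36:1074--1085, 1999.

\bibitem[Gnedin and Seksenbayev(2021a)]{GS-Bernoulli}
A.~Gnedin and A.~Seksenbayev.
Asymptotics and renewal approximation in the online selection of increasing subsequence.
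\emph{Bernoulli}, 27:1851--1869, 2021a. arXiv:1904.11213.

\bibitem[Gnedin and Seksenbayev(2021b)]{GS-SPA}
A.~Gnedin and A.~Seksenbayev.
Diffusion approximations in the online increasing subsequence problem.
\emph{Stochastic Process. Appl.}, 139:298--320, 2021b. arXiv:2001.02249.

\bibitem[Rhee and Talagrand(1991)]{RheTal}
W.~Rhee and M.~Talagrand.
A note on the selection of random variables under a sum constraint.
\emph{J. Appl. Probab.}, 28:919--923, 1991.

\bibitem[Samuels and Steele(1981)]{SamSte}
S.~M. Samuels and J.~M. Steele.
Optimal sequential selection of a monotone sequence from a random sample.
\emph{Ann. Probab.}, 9:937--947, 1981.

\bibitem[Seksenbayev(2020)]{Sek20}
A.~Seksenbayev.
Asymptotic expansions and strategies in the online increasing subsequence problem.
Preprint, 2020.

\bibitem[Seksenbayev(2021)]{Sek21}
A.~Seksenbayev.
\emph{Stochastic Optimisation Problems of Online Selection under Constraints}.
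PhD thesis, Queen Mary University of London, 2021.

\end{thebibliography}

\end{document}
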